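\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{claim}[lemma]{Claim}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\size}[1]{\left\lvert #1 \right\rvert}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}

\title{A Converse to the Weak Two Families Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pairs of disjoint sets $(A_1,B_1),\ldots,(A_h,B_h)$ are weakly cross-intersecting if for all $i\ne j$ at least one of $A_i\cap B_j$ and $A_j\cap B_i$ is nonempty. In 1987 Tuza proved that this forces
$$\sum_{i} p^{\size{A_i}}(1-p)^{\size{B_i}}\le 1\qquad\text{for every }0\le p\le 1\;.$$
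We show that these inequalities are essentially the only restriction on the sizes of the sets. Every list of sizes for which the sum is at most a small absolute constant, for all $p$, is realized by a weakly cross-intersecting system. If each dyadic range of sizes contributes little to the sum, then the constant can be replaced by $1-\eps$.

We also determine, up to an absolute constant factor and for all parameters, the largest number of disjoint intervals joining two given levels of the Boolean lattice. Finally, we show that the skew Two Families Theorem fails by an unbounded factor if its hypothesis is imposed only on subfamilies of bounded size.
\end{abstract}

\section{Introduction}\label{sec:intro}

The Two Families Theorem comes in three forms. Each concerns pairs of disjoint finite sets $(A_1,B_1),\ldots,(A_h,B_h)$. Bollob\'as~\cite{Bollobas} assumed that $A_i\cap B_j\ne\emptyset$ for all $i\ne j$. The \emph{skew} form assumes this only for $i<j$. The \emph{weak} form, due to Tuza~\cite{Tuza87}, assumes only that
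\begin{equation}\label{eq:conflict}
A_i\cap B_j\ne\emptyset\quad\text{or}\quad A_j\cap B_i\ne\emptyset\qquad\text{for all }i\ne j\;.
\end{equation}
We call a collection of pairs of disjoint sets satisfying~(\ref{eq:conflict}) a \emph{weak system}. Tuza's theorem states that every weak system satisfies
\begin{equation}\label{eq:tuza}
\sum_{i=1}^h p^{\size{A_i}}(1-p)^{\size{B_i}}\le 1\qquad\text{for every }0\le p\le 1\;.
\end{equation}

This is an analogue of Kraft's inequality for prefix codes~\cite{Kraft}. Kraft's inequality has a converse, so it tells us exactly which word lengths are possible. Our main result is a converse to~(\ref{eq:tuza}). We state it using the following terminology.

\begin{definition}\label{def:profile}
The \emph{type} of a pair $(A,B)$ is $(\size{A},\size{B})$, and its \emph{length} is $\size{A}+\size{B}$. A \emph{profile} is a finitely supported function $m:\Z_{\ge0}^2\to\Z_{\ge0}$. It is \emph{realizable} if some weak system has exactly $m(a,b)$ pairs of type $(a,b)$ for all $a,b$. We write
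$$\Lambda(p)=\sum_{a,b}m(a,b)\,p^a(1-p)^b\;,$$
and we let $\Lambda_j(p)$ be the part of this sum in which $2^j\le a+b<2^{j+1}$.
\end{definition}

By~(\ref{eq:tuza}), a realizable profile has $\Lambda(p)\le1$ for all $p$.

\begin{theo}\label{thm:converse}
For every $0<\eps<1$ there is $\delta>0$ so that a profile is realizable whenever
\begin{enumerate}
\item $\Lambda(p)\le 1-\eps$ for all $0\le p\le1$, and
\item $\Lambda_j(p)\le\delta$ for all $0\le p\le 1$ and all $j\ge0$.
\end{enumerate}
In particular, there is an absolute constant $c>0$ so that every profile satisfying $\Lambda(p)\le c$ for all $0\le p\le1$ is realizable.
\end{theo}

Thus~(\ref{eq:tuza}) characterizes the realizable profiles up to a constant factor. For profiles that are spread over many scales, the threshold $1$ is asymptotically sharp. The second condition cannot be omitted from the first assertion, as we explain in Section~\ref{sec:conclude}.

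\subsection{Background on Two Families theorems}

Suppose first that all pairs have the same type $(a,b)$. Bollob\'as's theorem then gives $h\le\binom{a+b}{a}$, which is tight. The same bound holds in the skew case, by the algebraic arguments of Lov\'asz~\cite{Lovasz}, Frankl~\cite{Frankl} and Kalai~\cite{Kalai}. These two theorems determine the strong and the weak saturation numbers of complete hypergraphs. Multi-partite versions of the skew theorem were obtained by Alon~\cite{Alon} and by Moshkovitz and Shapira~\cite{MS}, and versions for pairs of different types by Scott and Wilmer~\cite{SW} and by Heged\H{u}s and Frankl~\cite{HF}.

Much less is known about weak systems. Taking $p=a/(a+b)$ in~(\ref{eq:tuza}) gives
$$h\le \Gamma(a,b):=\frac{(a+b)^{a+b}}{a^ab^b}\;,$$
which exceeds $\binom{a+b}{a}$ by a factor of order $\sqrt{\min\{a,b\}}$. Kir\'aly, Nagy, P\'alv\"olgyi and Visontai~\cite{KNPV} used lattice paths to construct weak systems with $(2-o(1))\binom{a+b}{a}$ pairs. They asked whether $2\binom{a+b}{a}$ is an upper bound, and whether $h=o(4^a)$ when $a=b$. Wagner~\cite{Wagner} answered the first question in the negative with a small example found by computer. Theorem~\ref{thm:converse}, applied to a profile supported on one type, shows that the answer to the second question is negative too.

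\subsection{Bounded ground sets and locally skew systems}

Saturation problems live on a fixed vertex set, so it is natural to restrict the ground set as well. Write $[N]=\{1,\ldots,N\}$, and let $h_N(a,b)$ be the largest size of a weak system of pairs of type $(a,b)$ contained in $[N]$. Condition~(\ref{eq:conflict}) says that the intervals $\{S: A_i\subseteq S\subseteq[N]\setminus B_i\}$ are disjoint. Hence $h_N(a,b)$ is the largest number of disjoint intervals joining levels $a$ and $N-b$ of the Boolean lattice. This packing problem was studied by Engel~\cite{Engel}, and recently by Dong and Mao~\cite{DM}. We find its order of magnitude in the entire range.

\begin{theo}\label{thm:ground}
Let $a,b\ge1$ and $t\ge0$, and put $n=a+b$. Then
$$h_{n+t}(a,b)=\Theta\left(\binom{n}{a}\sqrt{1+\frac{ab}{n^2}\min\{t,n\}}\right),$$
where the implied constants are absolute.
\end{theo}

The proof of Theorem~\ref{thm:converse} relies on the case $t=n$. It is essential there that the ground set has linear size.

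Moshkovitz and Shapira~\cite{MS} point out that no combinatorial proof of the skew theorem is known. Our last result gives an obstacle to one kind of proof. Call a collection of pairs \emph{$g$-locally skew} if any $g$ or fewer of them can be ordered so as to satisfy the skew condition. The $2$-locally skew collections are exactly the weak systems. One might hope that for some fixed $g$ the local condition already gives the binomial bound, at least up to a constant factor. It does not.

\begin{theo}\label{thm:local}
For every fixed $g\ge2$ there is a $g$-locally skew collection of
$$\left(\frac{1}{2g}-o(1)\right)\log_2a\cdot\binom{2a}{a}$$
pairs of type $(a,a)$, as $a\to\infty$.
\end{theo}

So every proof of the skew theorem must apply its hypothesis to subfamilies of unbounded size.

\subsection{Proof overview}

Think of a pair $(A,B)$ as the record of a process that reads random bits and finds ones on $A$ and zeros on $B$. The records of a decision tree form a weak system, but a decision tree cannot control how many ones it sees. We therefore let the process \emph{guess} the initial value of a counter modulo $W$, add to the counter every bit it reads, and verify the guess at the end. The records now have a prescribed number of ones modulo $W$. They form a weak system provided that no input has two correct guesses.

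We ensure this by making the runs from different guesses merge, as in the coupling from the past of Propp and Wilson~\cite{PW}. Closed lattice paths were already used in~\cite{KNPV}. The new point is that the merging has to be \emph{certified} by the bits that a run actually reads. A run does so by reading more than the others in one place, and then using a construction with a smaller modulus to rejoin them. The recursion reaches a modulus proportional to the standard deviation of the number of ones, which gives Theorem~\ref{thm:ground}.

Theorem~\ref{thm:converse} is then proved greedily, in the spirit of the converse to Kraft's inequality. A new pair avoids the much shorter pairs by reading their entire ground set, so these cost exactly their contribution to $\Lambda(p)$. It avoids pairs of comparable length by means of a prefix code. This loses a constant factor, but only on a bounded number of scales.

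\paragraph*{Organization:}
Section~\ref{sec:residue} contains the construction with prescribed residues. Theorems~\ref{thm:ground}, \ref{thm:converse} and~\ref{thm:local} are proved in Sections~\ref{sec:ground}, \ref{sec:converse} and~\ref{sec:local}, respectively. We close in Section~\ref{sec:conclude} with remarks and open problems.

\section{Weak Systems with Prescribed Residues}\label{sec:residue}

We first fix some language. An assignment $z$ of zeros and ones to the ground set \emph{satisfies} $(A,B)$ if $z=1$ on $A$ and $z=0$ on $B$. Two pairs \emph{conflict} if no assignment satisfies both. This is just condition~(\ref{eq:conflict}).

Given $0<p<1$ we write $q=1-p$ and $v=pq$. In a \emph{random} assignment the values are independent, and each is $1$ with probability $p$. The \emph{weight} of a pair is $\omega_p(A,B)=p^{\size{A}}q^{\size{B}}$, and the weight of a collection is the sum of the weights of its pairs. So the weight of a weak system is the probability that a random assignment satisfies one of its pairs, which proves~(\ref{eq:tuza}).

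We use the following standard estimates, with the convention $0^0=1$.

\begin{claim}\label{claim:binom}
Let $N\ge1$ and $0\le k\le N$.
\begin{enumerate}
\item For $a,b\ge1$ we have $\sqrt{2\pi ab/(a+b)}\le \Gamma(a,b)/\binom{a+b}{a}\le\sqrt{8ab/(a+b)}$.
\item $p^kq^{N-k}\,\Gamma(k,N-k)\ge e^{-(k-Np)^2/(Nv)}$, and hence
$$\Pr[\Bin(N,p)=k]\ge \frac{e^{-(k-Np)^2/(Nv)}}{\max\{1,\sqrt{8\min\{k,N-k\}}\}}\;.$$
\item $\Pr[\Bin(N,p)=k]\le1/\sqrt{Nv}$. If $N\ge W^2/v$, then $\Bin(N,p)$ takes each residue modulo $W$ with probability at least $0.9/W$.
\end{enumerate}
\end{claim}
\begin{proof}
The first item is~\cite[Chapter 10, Lemma 7]{MacSl}. For the second, put $x=k/N$. The logarithm of the left-hand side is $-N\big(x\ln\frac xp+(1-x)\ln\frac{1-x}{q}\big)$, which is at least $-N(x-p)^2/v$ since $\ln y\le y-1$.

For the third, note that $\size{q+pe^{i\theta}}^2=1-4v\sin^2(\theta/2)\le e^{-4v\theta^2/\pi^2}$ for $\size{\theta}\le\pi$. Fourier inversion over $\Z$ bounds each point probability by $\sqrt{\pi/(8Nv)}$. Fourier inversion over $\Z_W$ shows that each residue has probability at least $(1-2\sum_{j\ge1}e^{-8j^2})/W$.
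\end{proof}

The smallest example of the phenomenon we exploit is the weak system $(\{1\},\{2\})$, $(\{2\},\{3\})$, $(\{3\},\{1\})$. For $p=1/2$ it has weight $3/4$, although a decision tree of depth two sees exactly one $1$ with probability only $1/2$. The next definition describes the generalization we need. The value of $p$ is fixed for the rest of this section.

\begin{definition}\label{def:corrector}
An \emph{$(L,w,\eps)$-corrector} consists of weak systems $\cS_r$, $r\in\Z_w$, on a common ground set of at most $2L$ elements. Each $\cS_r$ has weight at least $1-\eps$, and each $(A,B)\in\cS_r$ has length $L$ and satisfies $\size{A}\equiv r\pmod w$.
\end{definition}

The single pair $(\emptyset,\emptyset)$ is a $(0,1,0)$-corrector, which we call trivial. Our goal is a corrector of modulus $W$ and length $O(W^2/v)$.

\subsection{Merging the counters}

A \emph{band} is a copy of the set $[M]\times\{0,1\}$. Fix a function $f:[M]\times\Z_W\to\{0,1\}$ and an assignment $z$ on the band. To \emph{cross} the band with a counter $c\in\Z_W$ means to do the following for $t=1,\ldots,M$: read the element $(t,f(t,c))$ and add its value to $c$. A crossing reads exactly half of the band. We call the band \emph{good} if the final value of the counter does not depend on its initial value.

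\begin{claim}\label{claim:band}
If $M\ge W^2/v$, then there is $f$ for which the band is good with probability at least $1/2$.
\end{claim}
\begin{proof}
Choose $f$ uniformly at random. Run integer counters from $0,1,\ldots,W$ simultaneously, evaluating $f$ at their residues. Each step adds $0$ or $1$, and congruent counters move together. Hence the $W$ gaps between consecutive counters stay nonnegative and have sum $W$.

A gap equal to $0$ or $W$ never changes. The two ends of any other gap read different elements with probability $1/2$, so the gap changes by $+1$ and by $-1$ with probability $v/2$ each. Its square therefore grows by $v$ in expectation. As long as the counters are not all congruent, there are at least two such gaps. The sum of the squares of the gaps never exceeds $W^2$, and so
$$2vM\cdot\Pr[\text{the band is not good}]\le W^2\;.$$
The claim follows by averaging over $f$.
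\end{proof}

\subsection{Increasing the modulus}

\begin{lemma}\label{lemma:step}
Suppose there is an $(L,w,\eps)$-corrector with $\eps\le1/3$. Let $u,K,M$ be positive integers, put $W=uw$, and assume $M\ge\max\{L,W^2/v\}$. Then there is a
$$\big(K(3M+L),\;W,\;K\eps+e^{-K/(4u)}\big)\text{-corrector}\;.$$
\end{lemma}
\begin{proof}
Let $(\cS_r)_{r\in\Z_w}$ be the given corrector, and fix $f$ as in Claim~\ref{claim:band}. The new ground set is made of $K$ disjoint \emph{slots}. Slot $k$ is the disjoint union of a band $X_k$, a set $Y_k$ of $2M+L$ elements, a set $Z_k$ of $M$ elements, and a set $U_k$ carrying a copy of the given corrector. A slot has at most $5M+3L\le2(3M+L)$ elements, so the ground set is small enough.

Fix an assignment $z$. Let $c_k^*$ be the result of crossing $X_k$ with initial counter $0$. A \emph{run} passes through the slots in order, holding a counter $c\in\Z_W$, and adds to $c$ the value of every element it reads. It enters each slot in one of two modes.
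\begin{itemize}
\item A \emph{locked} run reads all of $Y_k$ and then crosses $X_k$. It remains locked.
\item A \emph{searching} run reads all of $X_k$ and $Z_k$. Let $r$ be the residue of $c_k^*-c$ modulo $w$ at this moment. If $z$ satisfies no pair in the copy of $\cS_r$ on $U_k$, the run \emph{aborts}. Otherwise $z$ satisfies exactly one such pair, and the run reads its $L$ elements. If now $c=c_k^*$ and $X_k$ is good, then the run \emph{locks} in slot $k$. If not, it keeps searching.
\end{itemize}
In either mode, a run that does not abort reads exactly $3M+L$ elements of the slot. The definitions give the following property.
\begin{quote}
$(*)$\quad If $X_k$ is good, then every run that is locked at the end of slot $k$ has counter $c_k^*$ at that time.
\end{quote}

Fix $R\in\Z_W$. The \emph{run from $s\in\Z_W$} starts in searching mode with $c=s$. It \emph{succeeds} if it locks in some slot and ends with $c=s+R$. Its \emph{record} is the pair $(A,B)$, where $A$ and $B$ are the sets of elements it read with value $1$ and $0$, respectively. Let $\cS'_R$ be the set of records of successful runs, over all $s$ and $z$. Every such record has length $K(3M+L)$ and satisfies $\size{A}\equiv R\pmod W$.

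We first check that $\cS'_R$ is a weak system. Observe that if a successful run from $s$ has record $(A,B)$, then the run from $s$ behaves in the same way under every assignment satisfying $(A,B)$. Indeed, a searching run reads all of $X_k$, which determines $c_k^*$ and whether $X_k$ is good, and the pair it uses in $U_k$ remains the unique satisfied pair of $\cS_r$.

Now suppose $z$ satisfies two records, obtained from $s$ and from $s'$. Then under $z$ the runs from $s$ and $s'$ both succeed, with these records. Let $k$ be the later of the slots in which they lock. Then $X_k$ is good, so by $(*)$ both runs leave slot $k$ locked and with the same counter. They agree from then on, whence $s+R=s'+R$. So $s=s'$, and the two records are equal.

It remains to bound the probability that, for a random $z$, some run succeeds. Let $e$ be the final counter of the auxiliary run that is locked from the outset and starts at $0$. Put $s=e-R$. If the run from $s$ ever locks, then by $(*)$ it joins the auxiliary run, ends at $e$, and succeeds.

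Condition on the values in all the sets $X_k$ and $Y_k$. This determines $s$ and all the $c_k^*$. Suppose the run from $s$ enters slot $k$ searching. Given its history, it aborts in this slot with probability at most $\eps$. Let $\Delta\in\Z_W$ be the value of $c_k^*-c$ just after $Z_k$ is read. By Claim~\ref{claim:binom}, $\Delta$ takes each value with probability at least $0.9/W$, and it is independent of the values in $U_k$. If $X_k$ is good, the run locks exactly when $z$ satisfies a pair $(A,B)\in\cS_{\Delta\bmod w}$ with $\size{A}\equiv\Delta\pmod W$. Every pair of every $\cS_r$ has this property for exactly one value of $\Delta$. So the run locks with probability at least
$$\frac{0.9}{W}\sum_{r\in\Z_w}\omega_p(\cS_r)\ge\frac{0.9(1-\eps)}{u}\ge\frac1{2u}\;.$$
If $G$ bands are good, the run is therefore still searching after slot $K$ with probability at most $(1-\frac1{2u})^G$. The bands are good independently, each with probability at least $1/2$. Removing the conditioning, the run fails with probability at most $K\eps+(1-\frac1{4u})^K$, as required.
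\end{proof}

Multiplying the modulus by $u$ allows the length to grow by a factor of $u^2$, while Lemma~\ref{lemma:step} needs only slightly more than $u$ slots. This slack lets us iterate without accumulating any loss.

\begin{lemma}\label{lemma:corrector}
For every integer $i\ge15$ and every power of two $W\ge1$, there is an $(L,W,2^{-i^2})$-corrector with $L\le4^{i-1}W^2/v$.
\end{lemma}
\begin{proof}
We use induction on $W$, for all $i$ simultaneously. For $W=1$ take the trivial corrector. For $W\ge2$ put
$$w=\max\{1,W/2^i\},\qquad u=W/w\le2^i,\qquad K=2^{2i-5},\qquad M=\lceil W^2/v\rceil\le2W^2/v\;.$$
There is an $(L',w,2^{-(i+1)^2})$-corrector with $L'\le M$. If $w=1$ the trivial one will do, and otherwise induction gives $L'\le4^iw^2/v=W^2/v$. Lemma~\ref{lemma:step} now yields a corrector of modulus $W$ and length at most $4KM\le4^{i-1}W^2/v$. Its error is at most
$$K2^{-(i+1)^2}+e^{-K/(4u)}\le2^{-i^2-6}+e^{-2^{i-7}}\le2^{-i^2}\;,$$
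since $2^{i-7}\ge i^2+1$ for $i\ge15$.
\end{proof}

\section{Weak Systems on a Given Ground Set}\label{sec:ground}

In this section we prove Theorem~\ref{thm:ground}. Put $p=a/n$ and $\sigma^2=nv=ab/n$, and let $s=\min\{t,n\}$. A pair of type $(a,b)$ has weight $1/\Gamma(a,b)$, and $\Gamma(a,b)=\Theta(\sigma\binom na)$ by Claim~\ref{claim:binom}. Note also that $\min\{a,b\}\le2\sigma^2$. The upper bound is obtained by counting one level of the Boolean lattice.

\begin{lemma}\label{lemma:upper}
$h_{n+t}(a,b)=O\big(\binom na\sqrt{1+vs}\big)$.
\end{lemma}
\begin{proof}
Consider a weak system of $h$ pairs of type $(a,b)$ in $[n+t]$, and let $0\le j\le t$. Each pair is satisfied by $\binom tj$ assignments with $a+j$ ones, so $h\binom tj\le\binom{n+t}{a+j}$. Equivalently,
$$\frac{h}{\Gamma(a,b)}\le\frac{\Pr[\Bin(n+t,p)=a+j]}{\Pr[\Bin(t,p)=j]}\;.$$
The numerator is at most $1/\sqrt{(n+t)v}$. By Chebyshev's inequality, $j$ can be chosen so that the denominator is $\Omega(1/\sqrt{1+tv})$. Thus $h=O\big(\binom na\sqrt{n(1+tv)/(n+t)}\big)$, and $n(1+tv)/(n+t)\le1+vs$.
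\end{proof}

\begin{lemma}\label{lemma:lower}
$h_{n+t}(a,b)=\Omega\big(\binom na\sqrt{1+vs}\big)$.
\end{lemma}
\begin{proof}
If $vs<2^{29}$, take the $\binom na$ pairs $(A,[n]\setminus A)$ with $\size{A}=a$. Otherwise let $W$ be the largest power of two with $W^2\le vs/2^{29}$. Then $W=\Omega(\sqrt{1+vs})$ and $\sigma^2\ge2^{29}$. Lemma~\ref{lemma:corrector} with $i=15$ provides an $(L,W,1/3)$-corrector $(\cS_r)$ with $L\le s/2$.

Add a set $V$ of $N=n-L$ new elements, so that there are at most $n+L\le n+t$ elements in all. Let $\cS$ consist of all pairs
$$\big(A\cup D,\;B\cup(V\setminus D)\big),\qquad (A,B)\in\bigcup_r\cS_r,\quad D\subseteq V,\quad\size{D}=a-\size{A}\;.$$
These have type $(a,b)$. Two of them with different sets $D$ conflict in $V$. Two of them with the same $D$ have the same value of $\size{A}$, so they come from the same $\cS_r$ and conflict there. Hence $\cS$ is a weak system.

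To estimate its weight, apply~(\ref{eq:tuza}) to $\cS_r$ with $pe^\lambda/(q+pe^\lambda)$ in place of $p$, where $\lambda=\pm1/\sigma$. Using $e^x\le1+x+x^2$ for $\size{x}\le1$, we get
$$\sum_{(A,B)\in\cS_r}\omega_p(A,B)\,e^{\lambda(\size{A}-Lp)}\le\big(qe^{-\lambda p}+pe^{\lambda q}\big)^L\le e^{Lv\lambda^2}\le e^{1/2}\;.$$
So the pairs of $\cS_r$ with $\big|\size{A}-Lp\big|>3\sigma$ have weight at most $2e^{-5/2}<1/6$, and the other pairs have weight at least $1/2$.

For each of these other pairs, $k=a-\size{A}$ satisfies $\size{k-Np}\le3\sigma$. Since $Np,Nq\ge Nv\ge\sigma^2/2>3\sigma$, we have $0<k<N$. Moreover $\min\{k,N-k\}\le\min\{a,b\}\le2\sigma^2$. Claim~\ref{claim:binom} therefore gives $\Pr[\Bin(N,p)=k]\ge e^{-18}/(4\sigma)$. Summing over the $W$ residues,
$$\size{\cS}=\Gamma(a,b)\,\omega_p(\cS)\ge\Gamma(a,b)\cdot\frac W2\cdot\frac{e^{-18}}{4\sigma}=\Omega\left(W\binom na\right).\qedhere$$
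\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ground}]
Combine Lemmas~\ref{lemma:upper} and~\ref{lemma:lower}, noting that $v=ab/n^2$.
\end{proof}

Taking $t=n$, we obtain an absolute constant $c_0>0$ such that
\begin{equation}\label{eq:linear}
h_{2(a+b)}(a,b)\ge c_0\,\Gamma(a,b)\qquad\text{for all }a,b\ge1\;.
\end{equation}

\section{The Converse to Tuza's Inequality}\label{sec:converse}

We now prove Theorem~\ref{thm:converse}. Its last assertion follows from the first by taking $\eps=1/2$ and $c=\min\{1/2,\delta\}$. So fix $0<\eps<1$ and put
$$\eta=\eps/6,\qquad\gamma=\eps/2000,\qquad C=\gamma^{-1/2}\;.$$
Implied constants in this section depend only on $\eps$, and $\delta$ is sufficiently small in terms of $\eps$.

Let $m$ be a profile satisfying the two conditions. We consider only types $(a,b)$ in its support. Since $\Lambda(0),\Lambda(1)<1$, we have $a,b\ge1$. The second condition at $p=1/2$ gives $a+b\ge\log_2(1/\delta)$, so all lengths are as large as we wish. The ground set will be the set of positive integers. We identify a word $x\in\{0,1\}^\ell$ with the pair in $[\ell]$ formed by its ones and its zeros.

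\subsection{Stems and bundles}

With a type $(a,b)$ we associate $n=a+b$, $p=a/n$ and $\sigma=\sqrt{nv}\ge1/\sqrt2$. The same letters with primes refer to a type $(a',b')$. Call $(a,b)$ \emph{narrow} if $\sigma<8$, and \emph{wide} otherwise. Put $\ell=n$ for a narrow type and $\ell=\floor{n/2}$ for a wide one.

A \emph{stem} for $(a,b)$ is a word $x\in\{0,1\}^\ell$ whose number $i$ of ones satisfies
$$i=a\quad\text{(narrow case)},\qquad\qquad\size{i-\ell p}\le2\sigma\quad\text{(wide case)}\;.$$
In the wide case $\ell\ge n/3$, so each of the four numbers $i$, $\ell-i$, $a-i$ and $b-\ell+i$ is at least $\sigma^2/3-2\sigma>3$.

With every stem we fix a \emph{bundle}, which is a weak system of pairs of type $(a,b)$ in $[2n]$, all extending $x$. In the narrow case the bundle is just $\{x\}$. In the wide case we use~(\ref{eq:linear}) to pick a weak system of at least $c_0\Gamma(a-i,b-\ell+i)$ pairs of type $(a-i,b-\ell+i)$ in $\{\ell+1,\ldots,2n-\ell\}$, and we adjoin $x$ to each of them.

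We need two facts. The first says that stems are plentiful even when their beginning is prescribed. Let $k=\floor{\eta n}\le\ell$. Call a word of length $k$ \emph{moderate} if its number $j$ of ones satisfies $j\le a$, $k-j\le b$ and $\size{j-kp}\le\sigma$.

\begin{claim}\label{claim:head}
A random word of length $k$ is moderate with probability at least $1-3\eta$. A random extension of any moderate word to length $\ell$ is a stem with probability at least $1/250$.
\end{claim}
\begin{proof}
Each of the three conditions fails with probability at most $\eta$, the first two by Markov's inequality and the third by Chebyshev's.

Now fix a moderate word. In the wide case, the number of ones among the other $\ell-k$ letters has variance at most $\sigma^2/2$, so it is within $\sigma$ of its mean with probability at least $1/2$. In the narrow case we need exactly $a-j$ ones among $N=n-k\ge n/2$ letters. Here $0\le a-j\le N$ and $\size{a-j-Np}\le\sigma$, and $\min\{a-j,N-a+j\}\le\min\{a,b\}\le2\sigma^2<128$. By Claim~\ref{claim:binom} the probability is at least $e^{-2}/32>1/250$.
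\end{proof}

The second fact says that a bundle uses a constant fraction of the weight of its stem. We need this for the parameter $p$ of a \emph{different} type.

\begin{claim}\label{claim:near}
Let $(a,b)$ and $(a',b')$ be types with $\eta n/4\le n'\le3n$. Let $x$ be a stem for $(a',b')$ with $i$ ones and with bundle $\mathcal B$, and suppose that $\size{i-\ell'p}\le C\sigma$. Then $\omega_p(x)=O(\omega_p(\mathcal B))$. If $(a',b')$ is wide, then also $\omega_p(x)=O(n^{-3})$.
\end{claim}
\begin{proof}
There is nothing to prove if $(a',b')$ is narrow, so assume it is wide. As $\size{i-\ell'p'}\le2\sigma'$, we have $\ell'\size{p-p'}\le C\sigma+2\sigma'$. Since $n'\le3\ell'$, it follows that
$$\sigma'^2=n'p'(1-p')\le n'v+n'\size{p-p'}\le3\sigma^2+3(C\sigma+2\sigma')\;.$$
Together with $\sigma\ge1/\sqrt2$, this gives $\sigma'=O(\sigma)$.

Put $N=n'-\ell'\le2\ell'$. Then
$$\size{a'-i-Np}=\size{(\ell'p'-i)+N(p'-p)}\le2\sigma'+2(C\sigma+2\sigma')=O(\sigma)\;,$$
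while $Nv\ge\eta\sigma^2/8$. By the second item of Claim~\ref{claim:binom},
$$\omega_p(\mathcal B)\ge\omega_p(x)\cdot c_0\,e^{-(a'-i-Np)^2/(Nv)}=\Omega(\omega_p(x))\;.$$
Finally, $3\le i\le\ell'-3$ and $\ell'\ge\eta n/12$, so $\omega_p(x)\le1/\binom{\ell'}{i}\le1/\binom{\ell'}{3}=O(n^{-3})$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:converse}}

\begin{proof}
We treat the types one at a time, in nondecreasing order of the stem length $\ell$. As long as we have fewer than $m(a,b)$ pairs of the current type $(a,b)$, we select a new stem for it and add its bundle to the system. If the whole bundle would take us past $m(a,b)$, we add only as many of its pairs as are needed. So at most one bundle of each type is used partially, and this never happens for a narrow type. It suffices to show that we can always find a stem $x$ that conflicts with every pair added so far.

Let $n,p,\sigma,\ell,k$ refer to the current type. Call a previously added pair \emph{short} if its length is at most $k/2$, and \emph{long} otherwise. Short pairs are contained in $[k]$. A long pair has length $n'$ with $\eta n/4\le n'\le2\ell+1\le3n$, and its stem has length at most $\ell$. Let $x\in\{0,1\}^\ell$ be a random word, with parameter $p$.

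The short pairs have total weight at most $\Lambda(p)\le1-\eps$. Hence, by Claim~\ref{claim:head}, with probability at least $\eps-3\eta=\eps/2$ the first $k$ letters of $x$ form a moderate word that satisfies no short pair. Such a word conflicts with all the short pairs, because they lie in $[k]$. By the second part of that claim,
\begin{equation}\label{eq:good}
\Pr[x\text{ is a stem and conflicts with every short pair}]\ge\frac\eps{500}=4\gamma\;.
\end{equation}

Call $x$ \emph{regular} if, for every $j\le\ell$, the number of ones among its first $j$ letters is within $C\sigma$ of $jp$. By Kolmogorov's maximal inequality,
\begin{equation}\label{eq:regular}
\Pr[x\text{ is not regular}]\le1/C^2=\gamma\;.
\end{equation}

We next bound the probability that $x$ is regular and begins with the stem of a long pair. Only stems satisfying the hypothesis of Claim~\ref{claim:near} can contribute, and each such stem $y$ contributes at most $\omega_p(y)$. Consider first the stems whose bundles were used completely. By Claim~\ref{claim:near}, their total weight is at most a constant times the total weight of the long pairs. The lengths of the long pairs lie in $O(1)$ dyadic ranges, so by the second condition of the theorem this is $O(\delta)$. The remaining stems belong to distinct wide types. There are $O(n^2)$ of them, and each has weight $O(n^{-3})$. Therefore
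\begin{equation}\label{eq:long}
\Pr[x\text{ is regular and begins with the stem of a long pair}]=O(\delta+1/n)\le\gamma\;,
\end{equation}
where we used that $\delta$ is small and $n\ge\log_2(1/\delta)$.

By~(\ref{eq:good}), (\ref{eq:regular}) and~(\ref{eq:long}), some stem $x$ conflicts with every short pair and does not begin with the stem of any long pair. The stems of the long pairs have length at most $\ell$, so $x$ conflicts with them, and hence with the long pairs as well. Thus the process never gets stuck, and it ends with a weak system of profile $m$.
\end{proof}

\section{Locally Skew Systems}\label{sec:local}

The construction for Theorem~\ref{thm:local} is also cyclic, but it is explicit.

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Fix $0<\beta<1$, and put $\alpha=\floor{(1-\beta)(\log_2a)/g}$ and $N=(\alpha+1)a$. We may assume $\alpha\ge2$. A \emph{tiling} is a partition of $\Z_N$ into $a$ \emph{long} intervals of $\alpha$ points and $a$ single points. With a tiling $x$ we associate the set $A_x$ of first points of its long intervals, and the set $B_x$ of its single points. Note that $A_x$ determines $x$.

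A tiling with one marked tile is given by the position of that tile together with a word of $a$ long and $a$ single tiles. So the number of tilings is
$$\frac N{2a}\binom{2a}a=\frac{\alpha+1}2\binom{2a}a\;.$$
We keep only the tilings that contain $g\alpha$ consecutive single points. These are all but an $o(1)$ fraction. Indeed, splitting a uniformly random binary word of length $2a$ into blocks of length $g\alpha$, we see that it has no run of $g\alpha$ zeros with probability at most $\exp(-\floor{2a/(g\alpha)}a^{\beta-1})$. Conditioning on there being exactly $a$ zeros multiplies this by at most $2a+1$. As $\beta$ is arbitrary, it remains to show that the pairs $(A_x,B_x)$ we kept are $g$-locally skew.

For distinct tilings write $x\to y$ if $A_x\cap B_y=\emptyset$. A set of pairs can be ordered to satisfy the skew condition if and only if it spans no directed cycle. So suppose that $x_1\to x_2\to\cdots\to x_j\to x_1$ with $2\le j\le g$. Regard all tilings as periodic tilings of $\Z$.

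If $x\to y$, then each point of $A_x$ lies in a long interval of $y$. Points of $A_x$ are at least $\alpha$ apart, so they lie in distinct intervals, and by counting in one period every long interval of $y$ is used. Sending each point to the first point of its interval is thus an increasing bijection from $A_x$ to $A_y$. It moves each point to the left by at least $0$ and less than $\alpha$.

Composing these maps around the cycle, we get an increasing bijection from $A_{x_1}$ to itself that moves each point to the left by less than $g\alpha$. Some point of $A_{x_1}$ is preceded by $g\alpha$ single points, and this point must be fixed. An increasing bijection of $A_{x_1}$ with a fixed point is the identity. Hence none of the $j$ maps moves any point, and $A_{x_1}=A_{x_2}$. This contradicts $x_1\ne x_2$.
\end{proof}

The construction has a direct meaning for saturation. Delete the sets $A_x$ from the complete $a$-uniform hypergraph on $\Z_N$. Any $g$ of the missing edges can be restored one at a time, once the others are present, so that each completes a new clique on $N-a$ vertices. The clique for $A_x$ is spanned by $\Z_N\setminus B_x$. Yet by the skew theorem, a hypergraph that is weakly saturated with respect to this clique misses at most $\binom{2a}a$ edges.

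\section{Concluding Remarks and Open Problems}\label{sec:conclude}

\paragraph*{The second condition in Theorem~\ref{thm:converse}:}
A weak system of pairs of type $(1,b)$ has at most $2b+1$ members. Indeed, the singletons $A_i$ are distinct, each $B_i$ contains at most $b$ of them, and so~(\ref{eq:conflict}) gives $\binom h2\le hb$. The profile consisting of $2b+2$ pairs of this type is therefore not realizable, although
$$\max_p\Lambda(p)=2\Big(\frac b{b+1}\Big)^b\longrightarrow\frac2e\;.$$
So the first condition alone does not suffice when $\eps<1-2/e$.

\paragraph*{The constant at a single scale:}
We have not determined the best constant in the last assertion of Theorem~\ref{thm:converse}, and the one our proof gives is very small. In particular, we do not know whether there are weak systems of $(1-o(1))4^a$ pairs of type $(a,a)$. The proof of Lemma~\ref{lemma:upper} shows that the ground set of such a system would have to be superlinear in $a$.

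\paragraph*{More than two families:}
Tuza~\cite{Tuza89} extended~(\ref{eq:tuza}) to $d$-tuples of disjoint sets, any two of which place some element in different positions. Our argument does not give a converse for $d\ge3$. The counter then has $d-1$ coordinates, so Lemma~\ref{lemma:step} would need about $u^{d-1}$ slots, and the recursion has no slack left. Is the $d$-tuple inequality still sharp up to a factor depending only on $d$?

\paragraph*{Between weak and skew:}
The largest $g$-locally skew collection of pairs of type $(a,a)$ exceeds $\binom{2a}a$ by a factor of order $\sqrt a$ when $g=2$. For every fixed $g\ge3$ the factor is $\Omega(\log a)$ by Theorem~\ref{thm:local}, and $O(\sqrt a)$ by~(\ref{eq:tuza}). It would be interesting to close this gap, already for $g=3$. A counting argument giving a factor that tends to $1$ as $g\to\infty$, with $a$ fixed, would yield a combinatorial proof of the skew theorem for this type.

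\end{document}
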